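# A curve through a hypercube: a short proof of the lower bound for compressive sensing with generative models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Scarlett proved that recovering a signal in the range of an $L$-Lipschitz generative model with $k$ inputs can require $\Omega(k\log L)$ noisy linear measurements. We give a one-page proof from first principles, with explicit constants. The range of such a model can contain every vertex of a hypercube of dimension about $k\log L$, and recovering a vertex takes a number of measurements proportional to the dimension. The proof uses no Fano inequality, mutual information, packing, codes or communication complexity. The same idea gives the exact order of the sample complexity for ReLU generators, and a short proof of the noiseless lower bound of Kamath, Karmalkar and Price.

## 1. Introduction

Throughout, $\|\cdot\|$ is the Euclidean norm. A signal $x$ in the range of a known map $G:\mathcal D\to\mathbb R^n$, with $\mathcal D\subseteq\mathbb R^k$, is observed through

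$$y=Ax+\eta,\qquad A\in\mathbb R^{m\times n},\qquad \|A\|_F^2\le C_An,\qquad \eta\sim N\!\left(0,\tfrac{\alpha}{m}I_m\right).\tag{1}$$

The goal is an estimator $\hat x=\hat x(A,y)$ with

$$\sup_{x\in G(\mathcal D)}\mathbb E\|\hat x-x\|^2\le C_1\alpha.\tag{2}$$

**Theorem 1.** *Let $k\ge1$ and $L,r,\alpha,C_1,C_A>0$. Let either*

- *$\mathcal D=[-r,r]^k$ and $\Lambda=Lr\sqrt{k}/\sqrt\alpha$, or*
- *$\mathcal D=\{z\in\mathbb R^k:\|z\|\le r\}$ and $\Lambda=Lr/\sqrt\alpha$.*

*If $\Lambda\ge\max\{1,4C_1\}$, then there are an integer $n$ and an $L$-Lipschitz map $G:\mathcal D\to\mathbb R^n$ such that every matrix and estimator satisfying (1) and (2) have*

$$m\ge\frac{k\log_2\Lambda}{64\,C_1C_A}.$$

This is the main theorem of Liu and Scarlett [LS, Theorem 3], together with its spherical version [LS, Theorem 4], with the constants made explicit. It matches the $O(k\log\Lambda)$ upper bound of Bora, Jalal, Price and Dimakis [BJPD]; see [LS, Corollary 1].

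### Previous proofs

The survey [SHRHE] presents two independent lower bounds.

- **Liu and Scarlett [LS]** build a generator of group-sparse vectors and adapt the minimax bound for sparse regression [CD, DW]. They use a count of Hamming balls, a Fano inequality for approximate recovery, a mutual information bound and a covariance computation. Their signal amplitude depends on $m$, so small $m$ needs a further reduction.
- **Kamath, Karmalkar and Price [KKP]** treat noiseless measurements of signals near the range. They build a separated set from balanced binary codes and Reed–Solomon codes, discretize the matrix, and reduce from the Augmented Indexing communication problem.

Later, Jalal, Karmalkar, Dimakis and Price [JKDP] proved a lower bound for general priors in terms of approximate covering numbers, again using mutual information and a Fano inequality. I know of no proof of Theorem 1 that is simpler than these approaches.

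### What is new

All of these arguments obtain the logarithm from the information needed to distinguish among many hypotheses. Here it comes from the generator alone: a curve that is long enough to visit $2^b$ points can set $b$ coordinates independently. The only statistical problem left is to distinguish **two** Gaussians. This observation gives:

1. A complete elementary proof of Theorem 1 (Section 2).
2. The tight bound $\Theta(\min\{w,\,kd\log(w/k)\})$ for ReLU generators of every depth $d\ge2$ and width $w\ge8k$ (Section 4). The previous lower bounds were $\Omega(kd\log w/\log n)$ for certain families of depths and widths, and $\Omega(kd\log w)$ in some cases [LS, Theorem 7].
3. A short new proof of the theorem of [KKP] (Section 5).

The individual tools are old. Both [LS] and [KKP] apply a piecewise linear curve to each input coordinate. Lemma 3 below is Assouad's method [As], essentially as Arias-Castro, Candès and Davenport applied it to linear measurements [ACD, Theorem 3]. We prove it in full.

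## 2. Proof of Theorem 1

Let $Q_n(\rho)=\{0,\rho/\sqrt n\}^n$, the vertex set of an $n$-dimensional cube of diameter $\rho$.

**Lemma 2 (the range can contain a cube).** *Let $b\ge1$ be an integer and let $n=kb$. If $(2^b-1)\rho\le 2Lr\sqrt k$, then there is an $L$-Lipschitz map $G:\mathbb R^k\to\mathbb R^n$ with $Q_n(\rho)\subseteq G([-r,r]^k)$.*

*Proof.* List the $2^b$ points of $\{0,\rho/\sqrt n\}^b$ in any order, and join consecutive points by segments. Each segment has length at most $\rho/\sqrt k$, so the path has length at most $2Lr$. Let $g:\mathbb R\to\mathbb R^b$ traverse it at constant speed during $[-r,r]$ and stand still otherwise. Then $g$ is $L$-Lipschitz. Put $G(z)=(g(z_1),\dots,g(z_k))$. This map attains every point of $Q_n(\rho)$ on $[-r,r]^k$, and

$$\|G(z)-G(z')\|^2=\sum_i\|g(z_i)-g(z_i')\|^2\le L^2\|z-z'\|^2.\qquad\blacksquare$$

**Lemma 3 (a cube is hard to measure).** *Let $x$ be uniform on $Q_n(\rho)$. Let $y=Ax+\eta$, where $A$ is any matrix and $\eta\sim N(0,\sigma^2I)$ is independent of $x$. Then every estimator $\hat x$ satisfies*

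$$\mathbb E\|\hat x-x\|\ge\frac\rho2\left(1-\frac{\rho\|A\|_F}{2\sigma n}\right).$$

*Proof.* By conditioning on its internal randomness, we may take $\hat x$ to be a function of $y$. Let $h=\rho/\sqrt n$, fix a coordinate $j$, and let $a_j$ be the $j$th column of $A$. Split the vertices into pairs $v,v'$ that differ only in coordinate $j$.

For such a pair, the densities $p,p'$ of $y$ are Gaussians whose centres are $h\|a_j\|$ apart. On each side of the hyperplane bisecting the centres, the smaller density is the one centred on the other side. So, with $Z\sim N(0,1)$,

$$\int\min(p,p')=\Pr\left(|Z|\ge\frac{h\|a_j\|}{2\sigma}\right)\ge1-\frac{h\|a_j\|}{2\sigma},$$

because the density of $|Z|$ is less than $1$. (This is trivial if $a_j=0$.) Since $|\hat x_j-v_j|+|\hat x_j-v'_j|\ge h$ for every $y$,

$$\int|\hat x_j-v_j|\,p+\int|\hat x_j-v'_j|\,p'\ \ge\ h\int\min(p,p').$$

Averaging over the pairs gives

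$$\mathbb E|\hat x_j-x_j|\ge\frac h2\left(1-\frac{h\|a_j\|}{2\sigma}\right).$$

Now sum over $j$ and apply Cauchy–Schwarz on both sides, in the forms $\sum_j|\hat x_j-x_j|\le\sqrt n\,\|\hat x-x\|$ and $\sum_j\|a_j\|\le\sqrt n\,\|A\|_F$. $\blacksquare$

**Corollary 4.** *Let $\rho=4\sqrt{C_1\alpha}$. If $G(\mathcal D)\supseteq Q_n(\rho)$, then (1) and (2) imply $m\ge n/(16C_1C_A)$.*

*Proof.* For $x$ uniform on the cube, (2) gives $\mathbb E\|\hat x-x\|\le\sqrt{C_1\alpha}=\rho/4$. Lemma 3 then forces $\rho\|A\|_F\ge\sigma n$, where $\sigma^2=\alpha/m$. Squaring gives $16C_1\alpha\cdot C_An\ge\alpha n^2/m$. $\blacksquare$

**Proof of Theorem 1.** First let $\mathcal D=[-r,r]^k$. Take

$$\rho=4\sqrt{C_1\alpha},\qquad b=\lfloor\log_2(1+\sqrt\Lambda)\rfloor,\qquad n=kb.$$

Since $\Lambda\ge1$, and $\lfloor t\rfloor\ge t/2$ for $t\ge1$, we have $b\ge\max\{1,\frac14\log_2\Lambda\}$. Since $\Lambda\ge4C_1$,

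$$(2^b-1)\rho\le4\sqrt{\Lambda C_1\alpha}\le2\Lambda\sqrt\alpha=2Lr\sqrt k.$$

Lemma 2 supplies $G$, and Corollary 4 gives

$$m\ge\frac{kb}{16C_1C_A}\ge\frac{k\log_2\Lambda}{64C_1C_A}.$$

The ball of radius $r$ contains $[-r/\sqrt k,r/\sqrt k]^k$. So the spherical case follows by using $r/\sqrt k$ in place of $r$. $\blacksquare$

This completes the proof of the main theorem. The rest of the paper gives extensions.

## 3. Remarks on the hard instance

**Average-case error.** The proof uses (2) only on average over $Q_n(\rho)$. This prior depends on neither $A$ nor $m$, so we also obtain the average-case strengthening in [LS, Remark 1].

**Output dimension.** As in [LS], the theorem lets us choose $n$. Our choice is of order $k\log\Lambda$. This is the smallest possible order, because $O(n)$ measurements always suffice for fixed $C_1,C_A$.

The same argument gives hard instances with much larger $n$. Fix an integer $q\ge1$, keep $\rho=4\sqrt{C_1\alpha}$, and suppose that

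$$b:=\left\lfloor\log_2\frac{\Lambda}{4q\sqrt{C_1}}\right\rfloor\ge1.$$

Let the curve $g$ take values in $(\mathbb R^b)^q$ and visit a copy of $\{0,\rho/\sqrt{kb}\}^b$ in each of the $q$ factors. It needs at most $q2^b$ segments, each of length at most $2\rho/\sqrt k$, so it can still be made $L$-Lipschitz.

Now $n=qkb$, and the range of $G$ contains $q$ copies of $Q_{kb}(\rho)$ on disjoint sets of coordinates. On one of these sets, the columns of $A$ have squared Frobenius norm at most $C_Akb$. Applying Corollary 4 to those coordinates gives $m\ge kb/(16C_1C_A)$. For fixed $\varepsilon>0$ and large $\Lambda$, this is $\Omega(k\log\Lambda)$ for every $q\le\Lambda^{1-\varepsilon}$.

## 4. ReLU generators

We use the conventions of [LS]. A network of depth $d$ is a composition of $d$ layers $u\mapsto(Wu+c)_+$. Its width is the size of its largest layer, including the output layer. Its domain is $\mathbb R^k$.

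**Theorem 5.** *Fix $C_1,C_A>0$. Let $\alpha>0$, $k\ge1$, $d\ge2$ and $w\ge8k$. There is a ReLU network with $k$ inputs, depth $d$ and width at most $w$ for which (1) and (2) imply*

$$m\ge\frac1{16C_1C_A}\min\left\{\left\lfloor \frac w2\right\rfloor,\ k(d-1)\left\lfloor\log_2\frac w{4k}\right\rfloor\right\}=\Omega\left(\min\left\{w,\ kd\log\frac wk\right\}\right).$$

*Conversely, $O(\min\{w,\,kd\log(w/k)\})$ measurements suffice for every network with these parameters.*

The lower bound replaces the curve of Lemma 2 by bit extraction, a standard device for bounding VC dimension [BMM, BHLM]. The upper bound is the argument of [BJPD], with the sharper count of linear regions that is used, for example, in [BBJPSY].

*Proof of the lower bound.* Let $s=\lfloor\log_2(w/(4k))\rfloor$ and $n=\min\{\lfloor w/2\rfloor,\,k(d-1)s\}$. By Corollary 4, it suffices to put $Q_n(\rho)$ in the range, where $\rho=4\sqrt{C_1\alpha}$.

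Choose disjoint closed intervals $I_v\subset[0,1]$ of positive length, one for each $v\in\{0,1\}^s$. Define $\beta:\mathbb R\to[0,1]^s$ and $f:\mathbb R\to[0,1]$ as follows. On $I_v$, let $\beta=v$, and let $f$ map $I_v$ affinely onto $[0,1]$. Interpolate linearly between the intervals, and extend by constants beyond them. Then $f$ and $\beta$ are affine functions of the $2^{s+1}$ quantities $(z-t)_+$, where $t$ runs over the endpoints of the intervals.

Write $f^\ell$ for the $\ell$th iterate of $f$. On $[0,1]$, the map

$$\Phi(z)=\big(\beta(z),\beta(f(z)),\dots,\beta(f^{d-2}(z))\big)$$

attains every point of $\{0,1\}^{s(d-1)}$. This follows by induction on the number of blocks: if $z'\in[0,1]$ produces $(v_2,v_3,\dots)$, then the point $z\in I_{v_1}$ with $f(z)=z'$ produces $(v_1,v_2,v_3,\dots)$.

Let $G$ consist of any $n$ coordinates of $(\Phi(z_1),\dots,\Phi(z_k))$, multiplied by $\rho/\sqrt n$. Its range contains $Q_n(\rho)$.

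To compute $G$, put the units $(f^{\ell-1}(z_i)-t)_+$ in layer $\ell$, for $1\le\ell\le d-1$. There are $k2^{s+1}\le w/2$ of them per layer. Both $f^\ell(z_i)$ and $\beta(f^{\ell-1}(z_i))$ are affine functions of these units. Once an output coordinate is available, carry it forward with one unit per layer. It is nonnegative, so the ReLU leaves it unchanged. Layer $d$ consists of the $n$ outputs, and the width is at most $w/2+n\le w$. $\blacksquare$

*Proof of the upper bound.* Suppose that $A_0$ has $m_0$ rows and satisfies

$$\|A_0\|_F^2\le2n,\qquad\|A_0(x-x')\|\ge\tfrac12\|x-x'\|\quad\text{for all }x,x'\in G(\mathbb R^k).\tag{3}$$

Form $A$ by padding $\sqrt{C_A/2}\,A_0$ with zero rows to $m$ rows in total. Least squares over the range, which is a finite union of polyhedra, gives $\|A(\hat x-x)\|\le2\|(\eta_1,\dots,\eta_{m_0})\|$. Hence $\mathbb E\|\hat x-x\|^2\le32m_0\alpha/(C_Am)$, and (2) holds with $m=O(m_0)$.

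The identity matrix satisfies (3) with $m_0=n\le w$. It remains to achieve (3) with $m_0=O(kd\log(w/k))$.

Any $w$ hyperplanes cut $\mathbb R^k$ into at most $\sum_{i\le k}\binom wi\le(ew/k)^k$ regions. By induction on the layers, $\mathbb R^k$ is covered by $M\le(ew/k)^{kd}$ polyhedra on each of which $G$ is affine. So the differences $x-x'$ lie in at most $M^2$ subspaces, each of dimension at most $2k+1$.

Let $A_0$ have independent $N(0,1/m_0)$ entries. On a fixed subspace of dimension $p\le m_0$, its least singular value is below $1-\sqrt{p/m_0}-t$ with probability at most $e^{-m_0t^2/2}$ [DS, Theorem II.13]. Take $t=1/4$ and

$$m_0=16(2k+1)+\lceil32\ln(4M^2)\rceil=O(kd\log(w/k)).$$

The second condition in (3) fails with probability at most $1/4$, by a union bound. The first fails with probability at most $1/2$, by Markov's inequality. So a suitable $A_0$ exists. $\blacksquare$

**Comparison with [LS, Theorem 7].** That theorem has integer parameters $k_0$ and $n_0$, with $n_0/k_0$ at least a large constant. Put $B=\lceil k_0\log_2(n_0/k_0)\rceil\le n_0$. Theorem 5 gives the same bound $m=\Omega(kB)$ at any depth $d\ge2$, with width

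$$w=k\max\{2B,\ 4\cdot2^{\lceil B/(d-1)\rceil}\}.$$

The choices $d=2$, $d=B+1$ and intermediate $d$ give its three depth–width trade-offs. Our networks differ from the group-sparse networks of [LS], about which we make no claim.

## 5. The noiseless lower bound

**Theorem 6 (Kamath, Karmalkar and Price [KKP]).** *Fix $C>0$. Let $k,n\ge1$, $L,r>0$ and $0<\delta\le Lr/4$. There is an $L$-Lipschitz map $G:\mathbb R^k\to\mathbb R^n$ with the following property. Suppose that $A$ is a random $m\times n$ matrix and that, for each $u\in\mathbb R^n$, a decoder given $(A,Au)$ returns $\hat u$ satisfying*

$$\|\hat u-u\|\le C\min_{\|z\|\le r}\|u-G(z)\|+\delta$$

*with probability at least $3/4$. Then $m=\Omega(\min\{n,\,k\log(Lr/\delta)\})$.*

*Proof.* Put

$$k'=\min\{k,n\},\qquad b=\min\left\{\left\lfloor \frac n{k'}\right\rfloor,\ \left\lfloor\log_2\left(1+\frac{Lr}{4\delta}\right)\right\rfloor\right\},\qquad N=k'b,\qquad\rho=8\delta.$$

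Then $b\ge1$, $(2^b-1)\rho\le2Lr$, and $N=\Omega(\min\{n,\,k\log(Lr/\delta)\})$.

Apply Lemma 2 with $k'$ inputs and radius $r/\sqrt{k'}$. Ignore any remaining inputs and set any remaining outputs to zero. The image of the ball then contains $Q_N(\rho)$ in the first $N$ coordinates. We use only signals supported on those coordinates.

Let $u=x+\zeta$, where $x$ is uniform on $Q_N(\rho)$, $\zeta\sim N(0,\sigma^2I_N)$ is independent of $x$, and

$$\sigma\sqrt N=\frac{\rho}{16(C+1)}.$$

Let $\hat x$ be the projection of $\hat u$ onto the convex hull of the cube. We always have $\|\hat x-x\|\le\rho$. When the decoder succeeds, we also have $\|\hat x-x\|\le\|\hat u-x\|\le(C+1)\|\zeta\|+\delta$. Therefore

$$\mathbb E\|\hat x-x\|\le\frac\rho4+\frac\rho{16}+\frac\rho8=\frac{7\rho}{16}.$$

Now condition on $A$, and let $A'$ consist of its first $N$ columns. Choose a matrix $U$ with $\min\{m,N\}$ orthonormal rows whose span contains the rows of $A'$. The observation is a function of $Uu=Ux+U\zeta$. Here $U\zeta\sim N(0,\sigma^2I)$ and $\|U\|_F\le\sqrt m$. Applying Lemma 3 and averaging over $A$ gives

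$$\frac{7\rho}{16}\ge\frac\rho2\left(1-8(C+1)\sqrt{m/N}\right).$$

Hence $m\ge N/(64(C+1))^2$. $\blacksquare$

## References

- **[ACD]** E. Arias-Castro, E. J. Candès, M. A. Davenport. On the fundamental limits of adaptive sensing. *IEEE Trans. Inf. Theory* 59 (2013). arXiv:1111.4646.
- **[As]** P. Assouad. Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I* 296 (1983).
- **[BBJPSY]** A. Berk, S. Brugiapaglia, B. Joshi, Y. Plan, M. Scott, Ö. Yılmaz. A coherence parameter characterizing generative compressed sensing with Fourier measurements. arXiv:2207.09340.
- **[BHLM]** P. L. Bartlett, N. Harvey, C. Liaw, A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *J. Mach. Learn. Res.* 20 (2019).
- **[BJPD]** A. Bora, A. Jalal, E. Price, A. G. Dimakis. Compressed sensing using generative models. *ICML* 2017. arXiv:1703.03208.
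- **[BMM]** P. L. Bartlett, V. Maiorov, R. Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. *Neural Computation* 10 (1998).
- **[CD]** E. J. Candès, M. A. Davenport. How well can we estimate a sparse vector? *Appl. Comput. Harmon. Anal.* 34 (2013).
- **[DS]** K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I (2001).
- **[DW]** J. C. Duchi, M. J. Wainwright. Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669.
- **[JKDP]** A. Jalal, S. Karmalkar, A. G. Dimakis, E. Price. Instance-optimal compressed sensing via posterior sampling. *ICML* 2021. arXiv:2106.11438.
- **[KKP]** A. Kamath, S. Karmalkar, E. Price. Lower bounds for compressed sensing with generative models. arXiv:1912.02938. Conference version: On the power of compressed sensing with generative models, *ICML* 2020.
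- **[LS]** Z. Liu, J. Scarlett. Information-theoretic lower bounds for compressive sensing with generative models. *IEEE J. Sel. Areas Inf. Theory* 1 (2020). arXiv:1908.10744.
- **[SHRHE]** J. Scarlett, R. Heckel, M. R. D. Rodrigues, P. Hand, Y. C. Eldar. Theoretical perspectives on deep learning methods in inverse problems. arXiv:2206.14373.
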